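\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{context}[theorem]{Context}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\hrtg}{\operatorname{hrtg}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\cl}{c\ell}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
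\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gB}{\mathfrak B}
\newcommand{\cP}{\mathscr P}
\newcommand{\cC}{\mathscr C}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cU}{\mathscr U}
\newcommand{\cZ}{\mathscr Z}

\begin{document}

\title{Smaller cofinalities in the pcf theorem of $\ZF+\DC+\Ax_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E04, 03E25}
\keywords{set theory, weak axiom of choice, pcf, covering numbers}

\begin{abstract}
Assume $\ZF+\DC$ and that the countable subsets of each ordinal can be well ordered. Shelah proved a pcf theorem for $\prod_{s\in Y}\delta_s$ when the cofinalities of the $\delta_s$ exceed a bound of the order of $\cP(\cP(Y))$. He asked whether the bound can be lowered to $\hrtg(\cP(Y))$, or even to $\hrtg(Y)$. We prove the pcf theorem, and the existence of covering numbers, with the bound $\hrtg(\cP(Y))$. With the bound $\hrtg(Y)$, keeping Shelah's closure demand on countable powers, we show that every filter on $Y$ has a positive set carrying a scale. At this lower bound we also get the full pcf theorem, provided that some inner model of $\ZFC$ contains the countable sequences and violates the singular cardinal hypothesis by at most a fixed countable gap.
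\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction
\begin{quote}
[We describe the results, and recall Shelah's closure operation and the pcf theorem of $\ZFC$.]
\end{quote}

\noindent\S1\quad Coherent functions
\begin{quote}
[We isolate a cofinal family of functions. The sets on which one of them exceeds another lie in a superatomic Boolean algebra, and the family is well ordered modulo each ultrafilter of this algebra.]
\end{quote}

\noindent\S2\quad The pcf theorem
\begin{quote}
[We get scales from $\hrtg(Y)$ on in \ref{scales}, and the pcf theorem from $\hrtg(\cP(Y))$ on in \ref{main} and \ref{system}. In \ref{gap} we get the pcf theorem from $\hrtg(Y)$ on under an arithmetic hypothesis.]
\end{quote}

\noindent\S3\quad Covering numbers
\begin{quote}
[The set ${}^\kappa\lambda$ is a well ordered union of images of $\cP(\kappa)$.]
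\end{quote}

\section{Introduction}

\subsection{Background and Results}

The axiom $\Ax_4$ says that $[\lambda]^{\aleph_0}$ is well orderable for every $\lambda$. Shelah studied $\ZF+\DC+\Ax_4$ in \cite{Sh835} and \cite{Sh1005}. The main result of the second paper is a pcf theorem, \cite[1.7]{Sh1005}. It concerns a sequence $\bar\delta=\langle\delta_s:s\in Y\rangle$ of limit ordinals $\le\mu$, an $\aleph_1$-complete filter $D$ on $Y$, and an uncountable cardinal $\theta$ such that:
\begin{enumerate}
\item[$(\alpha)$] if $X\subseteq Y$ and there is a sequence $\langle u_s:s\in X\rangle$ with $u_s$ cofinal in $\delta_s$ and $\otp(u_s)<\theta$, then $Y\setminus X\in D$;
\item[$(\beta)$] $\hrtg([\alpha]^{\aleph_0}\times\partial)\le\theta$ for every $\alpha<\theta$;
\item[$(\gamma)$] $\hrtg(\cP(Y))\le\theta$;
\item[$(\delta)$] $\hrtg(\Fil^4_{\aleph_1}(Y))\le\theta$.
\end{enumerate}
Here $\hrtg(X)$ is the least nonzero ordinal onto which $X$ cannot be mapped. The cardinal $\partial$ is a parameter of the axiom used, and is $\aleph_1$ under $\Ax_4$; see \ref{ax}. The members of $\Fil^4_{\aleph_1}(Y)$ are pairs of $\aleph_1$-complete filters on $Y$ with some further data, so $(\delta)$ is a demand of the order of $\cP(\cP(Y))$. The conclusion is that $\Pi\bar\delta$ has, modulo $D$, a well ordered sequence of generators and scales.

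In $\ZFC$ it is enough that the cofinalities exceed $|Y|$. Shelah singles out $(\delta)$ as a drawback, and asks in \cite[2.36(4)]{Sh1005} for $\hrtg(\cP(Y))$ or even $\hrtg(Y)$ in its place. The variant \cite[2.13]{Sh1005} does have a smaller bound, but it assumes a well orderable family covering the ranges of all functions from $Y$ to $\mu$. We assume such a family for countable sets only, and prove the following.

\begin{enumerate}
\item[(A)] \emph{The pcf theorem holds without $(\delta)$} (\ref{main}, \ref{system}). The filter need not be $\aleph_1$-complete, and the axiom is needed only at $\mu$ rather than at $\hrtg({}^Y\mu)$. In particular, under $\Ax_4$, if $Y$ is infinite and $\cf(\delta_s)\ge\hrtg(\cP(Y))$ for all $s$, then $\Pi\bar\delta$ has a well orderable cofinal subset.
\item[(B)] \emph{Scales exist already from $\hrtg(Y)$ on} (\ref{scales}). Suppose $\cf(\delta_s)\ge\theta\ge\hrtg(Y)$ for all $s$, and $(\beta)$ holds. Then every filter $D$ has a positive set $Z$ such that $\Pi\bar\delta$ has a true cofinality modulo $D+Z$. The scales form one definable family, and their finite maxima are cofinal in $\Pi\bar\delta$.
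\item[(C)] Under the assumptions of (B), the full pcf theorem holds if, for some $\eta<\omega_1$, an inner model of $\ZFC$ contains ${}^\omega\mu$ and satisfies $\nu^{\aleph_0}\le\nu^{+\eta}$ for its cardinals $\nu\in[\theta,\mu]$ (\ref{gap}).
\item[(D)] Under $\Ax_4$, the subsets of $\lambda$ of size $\le\kappa$ are covered by a well orderable family of sets of size $<\hrtg(\cP(\kappa))$ (\ref{cover}). The corresponding results \cite[2.19, 2.34]{Sh1005} involve $\cP(\cP(\kappa))$.
\end{enumerate}
So the first of Shelah's two requests is met in full. The second is met only in part: the family of scales in (B) is not shown to be well orderable, and we do not know whether the arithmetic hypothesis in (C) can be dropped. See \ref{question}.

The bound $(\delta)$ arises because the proof in \cite{Sh1005} takes a supremum over all $\aleph_1$-complete filters on $Y$. We use only the ultrafilters of one Boolean algebra. This algebra is defined from the pcf structure of countable sets, and for that reason it is superatomic. Each of its ultrafilters is therefore named by a single subset of $Y$, which saves one power set.

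Several ingredients are known. The closure operation of \ref{closure}, and its use to attach a canonical small set to an equivalence class of functions, are from \cite{Sh835, Sh1005}. Our coherent functions are a local form of the characteristic functions of elementary submodels used in \cite{Shg} and \cite{AM}. In $\ZFC$, Golshani and Shelah \cite{GS} study similar families of functions agreeing with a scale on each generator. That pcf generators generate a superatomic algebra is standard; see \cite{JS}, where it is also observed that generators of a countable set persist under countable covering.

Result (C) resembles Magidor's covering theorem \cite[2.33]{AM}, which passes from countable covering to full covering over a cofinality-correct inner model of GCH. By \cite{BCGHP}, the arithmetic assumption cannot simply be omitted there. In (C) the given inner model need not compute cofinalities correctly, and the cofinal family is found in a larger model.

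\subsection{Preliminaries}

\begin{hypothesis}
We work in $\ZF+\DC$. Cardinals are alephs, and $\partial$ is an uncountable cardinal. Finite sets count as countable. Functions into the ordinals are compared everywhere unless a filter or an ideal is mentioned.
\end{hypothesis}

We write $X\le_{\rm qu}X'$ if $X$ is the image of a subset of $X'$. The following is used throughout: if $\tau$ is a limit ordinal and $\cf(\tau)\ge\hrtg(X)$, then every function from a subset of $X$ into $\tau$ is bounded. For a set $A$ of ordinals, $\HOD_A$ is the class of sets hereditarily definable from $A$ and ordinals. It is an inner model of $\ZFC$, and has a well ordering definable from $A$.

\begin{definition}\label{ax}
1) $\Ax_{4,\mu,\partial}$ says that there is a \emph{witness} $\bar w=\langle w_i:i<i_*\rangle$. This means that each $w_i$ is a subset of $\mu$ of cardinality $<\partial$, and every countable subset of $\mu$ is included in some $w_i$. So $\Ax_4$ implies $\Ax_{4,\mu,\aleph_1}$ for every ordinal $\mu$.

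\noindent 2) Given $\bar w$ and a countable $v\subseteq\mu$, let $i(v)$ be the least $i$ such that $v\setminus w_i$ is finite. For $u\subseteq\mu$ let
\[
\cl(u)=\bigcup\{v\cup w_{i(v)}:v\in[u]^{\le\aleph_0}\}.
\]
\end{definition}

The next claim is Shelah's; compare \cite[0.6, 2.17]{Sh1005}. We include the proof.

\begin{claim}\label{closure}
Let $\bar w$ witness $\Ax_{4,\mu,\partial}$.
\begin{enumerate}
\item[1)] The operation $\cl$ is monotone, $u\subseteq\cl(u)$, and $\cl(u)\le_{\rm qu}[u]^{\le\aleph_0}\times\partial$.
\item[2)] If $\emptyset\ne\cU\subseteq\cP(\mu)$ is directed downwards, then $\bigcap\{\cl(u):u\in\cU\}$ includes a member of $\cU$.
\item[3)] From $\bar w$ we can define cofinal sets $e_\delta\subseteq\delta$, for the limit ordinals $\delta\le\mu$, with the following properties. If $\cf(\delta)=\aleph_0$ then $|e_\delta|<\partial$. Otherwise $e_\delta\subseteq\cl(C)$ for every club $C$ of $\delta$.
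\end{enumerate}
\end{claim}

\begin{proof}
1) For the last statement, send $(v,j)$ to the $j$-th member of $v\cup w_{i(v)}$.

2) Otherwise, by directedness, monotonicity and $\DC$, there are $u_0\supseteq u_1\supseteq\cdots$ in $\cU$ with $u_n\nsubseteq\cl(u_{n+1})$. The ordinals $\gamma_n=\min(u_n\setminus\cl(u_{n+1}))$ are distinct. Let $v=\{\gamma_n:n<\omega\}$. The set $v_n=\{\gamma_m:m>n\}$ is included in $u_{n+1}$, and $i(v_n)=i(v)$. So $w_{i(v)}\subseteq\cl(u_{n+1})$ for every $n$. But $\gamma_n\in w_{i(v)}$ for all large $n$, a contradiction.

3) If $\cf(\delta)=\aleph_0$, let $e_\delta=w_i\cap\delta$ for the least $i$ for which this set is cofinal in $\delta$. Otherwise let $e_\delta=\delta\cap\bigcap\{\cl(C):C\text{ a club of }\delta\}$. This includes a club by (2).
\end{proof}

We quote the pcf theorem of $\ZFC$; see \cite{Shg} or \cite[\S\S3--4]{AM}.

\begin{fact}[$\ZFC$]\label{zfc}
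Let $\ga\ne\emptyset$ be a set of infinite regular cardinals with $|\ga|<\min\ga$. Then $\Lambda=\pcf(\ga)$ is a set of regular cardinals $\ge\min\ga$, and there are $\gb_\lambda\subseteq\ga\cap(\lambda+1)$ and $f^\lambda_\alpha\in\Pi\ga$, for $\lambda\in\Lambda$ and $\alpha<\lambda$, with the following properties. Let $J_\lambda$ be the ideal on $\ga$ generated by $\{\gb_\sigma:\sigma\in\Lambda\cap\lambda\}$. Then:
\begin{enumerate}
\item[(a)] $\gb_\lambda\notin J_\lambda$, and $\ga$ is the union of finitely many $\gb_\lambda$;
\item[(b)] $\langle f^\lambda_\alpha:\alpha<\lambda\rangle$ is $<_{J_\lambda}$-increasing, and its restriction to $\gb_\lambda$ is cofinal in $(\Pi\gb_\lambda,<_{J_\lambda})$;
\item[(c)] every subset of $\Pi\ga$ of size $<\lambda$ is bounded modulo $J_\lambda$.
\end{enumerate}
\end{fact}

\section{Coherent functions}

\begin{context}\label{context}
\begin{enumerate}
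\item[(a)] $\bar w$ witnesses $\Ax_{4,\mu,\partial}$, and $N$ is an inner model of $\ZFC$ with $\bar w\in N$.
\item[(b)] $\ga\in N$, $\ga\subseteq\mu+1$, and $\ga$ satisfies the assumption of \ref{zfc} in $N$.
\item[(c)] $\Lambda$, $\langle\gb_\lambda\rangle$ and $\langle f^\lambda_\alpha\rangle$ belong to $N$ and are as in \ref{zfc} there. From now on $J_\lambda$ denotes the ideal generated by $\{\gb_\sigma:\sigma\in\Lambda\cap\lambda\}$ in $V$.
\end{enumerate}
Products and cofinalities are computed in $V$ unless marked otherwise.
\end{context}

\subsection{Comparing functions on countable sets}

\begin{definition}
1) Let $\cC$ be the set of nonempty countable subsets of $\ga$. For $c\in\cC$, let $\lambda(c)$ be the least $\lambda\in\Lambda$ such that $c$ is covered by finitely many $\gb_\sigma$ with $\sigma\le\lambda$.

\noindent 2) For ordinal valued functions $g,k$ whose domains include $c$, write $g<_ck$ if $\{\tau\in c:g(\tau)\ge k(\tau)\}\in J_{\lambda(c)}$. Define $\le_c$ and $=_c$ similarly.
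\end{definition}

The following is immediate from the definition.

\begin{observation}\label{val}
Let $c\in\cC$. Then $c\notin J_{\lambda(c)}$ and $c\setminus\gb_{\lambda(c)}\in J_{\lambda(c)}$. If $\emptyset\ne c'\subseteq c$ then $\lambda(c')\le\lambda(c)$, with strict inequality exactly when $c'\in J_{\lambda(c)}$.
\end{observation}

\begin{definition}\label{coh}
A function $g\in\Pi\ga$ is \emph{coherent} if for every $c\in\cC$ there is a limit ordinal $\gamma<\lambda(c)$ such that:
\begin{enumerate}
\item[(a)] $f^{\lambda(c)}_\alpha\le_cg$ for all $\alpha<\gamma$;
\item[(b)] if $k:c\to\Ord$ and $f^{\lambda(c)}_\alpha\le_ck$ for all $\alpha<\gamma$, then $g\le_ck$.
\end{enumerate}
Let $o_g(c)$ be the least such $\gamma$, and let $\cG$ be the set of coherent functions.
\end{definition}

\begin{claim}\label{compare}
Let $g,g'\in\cG$ and $c\in\cC$. If $o_g(c)=o_{g'}(c)$ then $g=_cg'$. If $o_g(c)<o_{g'}(c)$ then $g<_cg'$.
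\end{claim}

\begin{proof}
The first statement follows from \ref{coh}(b). For the second, let $\gamma=o_g(c)$. As $o_{g'}(c)$ is a limit ordinal, $g\le_cf^{\lambda(c)}_\gamma<_cf^{\lambda(c)}_{\gamma+1}\le_cg'$.
\end{proof}

The next claim is the only one in this section with an assumption on cofinalities.

\begin{claim}\label{exist}
Assume $\theta\ge\max\{\aleph_2,\partial,\hrtg([\ga]^{\le\aleph_0})\}$ and $\cf(\tau)\ge\theta$ for all $\tau\in\ga$. Then from the objects in \ref{context}(c) we can define a map $g\mapsto g^*$ from $\Pi\ga$ into $\cG$ such that $g<g^*$.
\end{claim}

\begin{proof}
Let $\Lambda_0=\{\lambda(c):c\in\cC\}$.
\begin{enumerate}
\item[$(*)_1$] If $g\in\Pi\ga$ and $c\in\cC$, then $g<_cf^{\lambda(c)}_\alpha$ for some $\alpha<\lambda(c)$.
\end{enumerate}
[Why? Take $i$ with $g[c]\subseteq w_i$, and let $h(\tau)=\sup(w_i\cap\tau)+1$. As $|w_i|<\partial\le\cf(\tau)$, we have $h\in N\cap\Pi\ga$. Also $g<h$ on $c$. Now apply \ref{zfc}(b) to $h$ in $N$, and recall that $c\setminus\gb_{\lambda(c)}\in J_{\lambda(c)}$.]
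\begin{enumerate}
\item[$(*)_2$] If $\lambda\in\Lambda_0$ then $\cf(\lambda)\ge\theta$.
\end{enumerate}
[Why? Let $\lambda=\lambda(c)$. If $u$ is cofinal in $\lambda$ and $\otp(u)<\theta$, then $\sup\{f^\lambda_\alpha:\alpha\in u\}$ belongs to $\Pi\ga$ and contradicts $(*)_1$.]

For $g\in\Pi\ga$ and $\lambda\in\Lambda_0$, let $\alpha(g,\lambda)$ be the least $\alpha<\lambda$ such that $g<_cf^\lambda_\alpha$ for all $c\in\cC$ with $\lambda(c)=\lambda$. It exists by $(*)_1$ and $(*)_2$, since $\hrtg(\cC)\le\theta$. Define $g_\varepsilon$ for $\varepsilon\le\omega_1$ by letting $g_0=g$, taking suprema at limits, and putting
\[
g_{\varepsilon+1}(\tau)=\sup\bigl(\{g_\varepsilon(\tau)+1\}\cup\{f^\lambda_{\alpha(g_\varepsilon,\lambda)}(\tau):\lambda\in\Lambda_0\}\bigr).
\]
All these functions lie in $\Pi\ga$, as $\Lambda_0\le_{\rm qu}\cC$ and $\theta\ge\aleph_2$. Let $g^*=g_{\omega_1}$.

To check coherence, fix $c\in\cC$, and let $\lambda=\lambda(c)$ and $\alpha_\varepsilon=\alpha(g_\varepsilon,\lambda)$. Then
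\[
g_\varepsilon<_cf^\lambda_{\alpha_\varepsilon}\le g_{\varepsilon+1}\qquad(\varepsilon<\omega_1).
\]
So the $\alpha_\varepsilon$ increase strictly. Their supremum $\gamma$ is a limit ordinal, it is below $\lambda$ by $(*)_2$, and \ref{coh}(a) holds for $g^*$ and $\gamma$.

Let $k$ be as in \ref{coh}(b), and let $Z=\{\tau\in c:k(\tau)<g^*(\tau)\}$. Since $Z$ is countable and $\omega_1$ is regular, there is $\varepsilon<\omega_1$ with $k<g_\varepsilon$ on $Z$. But $g_\varepsilon<_cf^\lambda_{\alpha_\varepsilon}\le_ck$, so $Z\in J_\lambda$.
\end{proof}

\subsection{The algebra of comparisons}

\begin{definition}
1) Let $\gB$ be the family of all $Z\subseteq\ga$ such that, for every $c\in\cC$, one of $c\cap Z$ and $c\setminus Z$ belongs to $J_{\lambda(c)}$. This is a Boolean subalgebra of $\cP(\ga)$. Let $S$ be its set of ultrafilters.

\noindent 2) Let $I$ be an ideal of $\gB$. An \emph{$I$-atom} is a set $Z\in\gB\setminus I$ which does not include two disjoint members of $\gB\setminus I$. In that case
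\[
p(Z,I)=\{Z'\in\gB:Z\setminus Z'\in I\}
\]
is the only member of $S$ which contains $Z$ and is disjoint from $I$.
\end{definition}

For $g,g'\in\cG$, the sets $[g<g']=\{\tau:g(\tau)<g'(\tau)\}$ and $[g=g']=\{\tau:g(\tau)=g'(\tau)\}$ belong to $\gB$, by \ref{compare}.

\begin{claim}\label{atom}
\begin{enumerate}
\item[1)] If $Z_0,Z_1\in\gB$ are disjoint and $c\in\cC$ meets both, then $\lambda(c\cap Z_\ell)<\lambda(c)$ for some $\ell<2$.
\item[2)] For every proper ideal $I$ of $\gB$ there is an $I$-atom.
\item[3)] Every proper ideal of $\gB$ is disjoint from some $p\in S$.
\end{enumerate}
\end{claim}

\begin{proof}
1) One of $c\cap Z_0$ and $c\setminus Z_0$ lies in $J_{\lambda(c)}$, and the latter includes $c\cap Z_1$. Apply \ref{val}.

2) Otherwise $\DC$ gives sets $Z_t\in\gB\setminus I$, for $t\in{}^{\omega>}2$, such that $Z_{t^\frown0}$ and $Z_{t^\frown1}$ are disjoint subsets of $Z_t$. Let $c=\{\min Z_t:t\in{}^{\omega>}2\}$, and choose $t$ with $\lambda(c\cap Z_t)$ least. Part (1), applied to $c\cap Z_t$, gives a contradiction.

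3) Take $p(Z,I)$ for an $I$-atom $Z$.
\end{proof}

This allows the usual Cantor--Bendixson analysis.

\begin{definition}
Let $I$ be a proper ideal of $\gB$. Let $I_0=I$, let $I_{\alpha+1}$ be generated by $I_\alpha$ and the $I_\alpha$-atoms, and take unions at limits. By \ref{atom}(2), some $I_\alpha$ is $\gB$. For $Z\in\gB\setminus I$, let $\rk_I(Z)$ be the $\alpha$ such that $Z\in I_{\alpha+1}\setminus I_\alpha$. For $p\in S$ disjoint from $I$, let $\rk_I(p)=\min\{\rk_I(Z):Z\in p\}$.
\end{definition}

\begin{claim}\label{few}
\begin{enumerate}
\item[1)] Let $p\in S$ be disjoint from $I$, and let $\alpha=\rk_I(p)$. Then $p=p(Z,I_\alpha)$ for some $I_\alpha$-atom $Z$. Every other $q\in S$ which contains $Z$ and is disjoint from $I$ has $\rk_I(q)<\alpha$.
\item[2)] A partial map from $\cP(\ga)$ onto $S$ is definable from $\gB$.
\end{enumerate}
\end{claim}

\begin{proof}
1) As $p$ meets $I_{\alpha+1}$ but not $I_\alpha$, it contains an $I_\alpha$-atom $Z$. So $p=p(Z,I_\alpha)$, and any other ultrafilter containing $Z$ meets $I_\alpha$.

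2) Let $I=\{\emptyset\}$. Send $Z$ to $p(Z,I_{\rk_I(Z)})$ whenever $Z$ is an $I_{\rk_I(Z)}$-atom.
\end{proof}

For $p\in S$ and $g,g'\in\cG$, write $g<_pg'$ if $[g<g']\in p$, and $g=_pg'$ if $[g=g']\in p$. Then $<_p$ linearly orders the set $\cG/p$ of $=_p$-classes. The next claim needs no completeness of $p$.

\begin{claim}\label{wf}
For every $p\in S$, the order $<_p$ well orders $\cG/p$.
\end{claim}

\begin{proof}
Otherwise $\DC$ gives $g_n\in\cG$ with $g_{n+1}<_pg_n$ for all $n$. The sets $Z_n=\bigcap_{m\le n}[g_{m+1}<g_m]$ belong to $p$, so they are nonempty. Let $c_0=\{\min Z_n:n<\omega\}$. The ordinals $\lambda(c_0\cap Z_n)$ do not increase with $n$, so they are constant from some $n_0$ on.

Let $c=c_0\cap Z_{n_0}$. By \ref{val}, $c\cap Z_n\notin J_{\lambda(c)}$ for every $n$. Hence $g_n\le_cg_{n+1}$ fails, and \ref{compare} gives $o_{g_{n+1}}(c)<o_{g_n}(c)$ for every $n$. This is impossible.
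\end{proof}

\begin{definition}
For $p\in S$, let $\xi_p$ be the order type of $\cG/p$. For $g\in\cG$, let $\|g\|_p<\xi_p$ be the position of the class of $g$. For $\xi<\xi_p$ let
\[
u_{p,\xi}=\bigcap\{\cl(g[Z]):g\in\cG,\ \|g\|_p=\xi,\ Z\in p\}.
\]
\end{definition}

\begin{claim}\label{small}
Let $g\in\cG$.
\begin{enumerate}
\item[1)] For each $p\in S$ there is $Z\in p$ with $g[Z]\subseteq u_{p,\|g\|_p}\subseteq\cl(g[\ga])$.
\item[2)] The set $g[\ga]$ is covered by finitely many of the sets $u_{p,\|g\|_p}$.
\end{enumerate}
\end{claim}

\begin{proof}
1) The family $\{g'[Z']:g'\in\cG,\ g'=_pg,\ Z'\in p\}$ is directed downwards. By \ref{closure}(2), one of its members $g'[Z']$ is included in $u_{p,\|g\|_p}$. Take $Z=Z'\cap[g=g']$. The second inclusion holds by definition.

2) The sets $Z\in\gB$ for which $g[Z]$ is so covered form an ideal. By (1) it meets every $p\in S$, so by \ref{atom}(3) it contains $\ga$.
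\end{proof}

\section{The pcf theorem}

\subsection{Scales}

\begin{hypothesis}\label{hyp}
\begin{enumerate}
\item[(a)] $\bar w$ witnesses $\Ax_{4,\mu,\partial}$.
\item[(b)] $Y\ne\emptyset$, $\bar\delta=\langle\delta_s:s\in Y\rangle$ is a sequence of limit ordinals $\le\mu$, and $R=\{\delta_s:s\in Y\}$.
\item[(c)] $\theta\ge\max\{\aleph_2,\ \partial,\ \hrtg(Y),\ \hrtg([R]^{\le\aleph_0})\}$.
\item[(d)] $\cf(\delta_s)\ge\theta$ for every $s\in Y$.
\end{enumerate}
\end{hypothesis}

\begin{remark}\label{bounds}
For infinite $\alpha$, the sets $[\alpha]^{\aleph_0}$ and $[\alpha]^{\le\aleph_0}$ have the same power. Also $\otp(R)<\hrtg(Y)$ and $\cP(R)\le_{\rm qu}\cP(Y)$. So (c) holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\theta\ge\hrtg(Y)$ is uncountable and satisfies $(\beta)$;
\item[(ii)] $Y$ is infinite and $\theta\ge\max\{\partial,\hrtg(\cP(Y))\}$;
\item[(iii)] $\Ax_4$ holds, $\partial=\aleph_1$, $Y$ is an infinite cardinal $\kappa=\kappa^{\aleph_0}$, and $\theta=\kappa^+$.
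\end{enumerate}
In the last case (d) is exactly the demand $\cf(\delta_s)>|Y|$ of $\ZFC$.
\end{remark}

Under \ref{hyp} we use the following notation. Let $A$ be a set of ordinals coding $\bar w$ and $R$ in a fixed definable way, and let $N=\HOD_A$. Let
\[
\pi(s)=\cf^N(\delta_s),\qquad \ga=\pi[Y]=\{\cf^N(\delta):\delta\in R\}\in N.
\]
For $\delta\in R$, let $E_\delta$ be the first increasing cofinal map from $\cf^N(\delta)$ to $\delta$ in the well ordering of $N$.

Each $\tau\in\ga$ has $\cf(\tau)\ge\theta$, and $|\ga|^N<\hrtg(Y)\le\min\ga$. Taking the first suitable objects of $N$ in \ref{context}(c), we are in Context \ref{context}. As $\ga$ injects into $R$, the assumption of \ref{exist} holds. The objects $\cG$, $\gB$, $S$ and $\langle u_{p,\xi}:p\in S,\ \xi<\xi_p\rangle$ are definable from $A$.

For $g\in\Pi\ga$ define $\hat g\in\Pi\bar\delta$, and for $p\in S$ and $\xi<\xi_p$ define $h_{p,\xi}$ on $\ga$, by
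\[
\hat g(s)=E_{\delta_s}(g(\pi(s))),\qquad h_{p,\xi}(\tau)=\sup(u_{p,\xi}\cap\tau).
\]

\begin{observation}\label{transfer}
\begin{enumerate}
\item[1)] $\hat g(s)<\hat k(s)$ if and only if $g(\pi(s))<k(\pi(s))$.
\item[2)] For every $f\in\Pi\bar\delta$ there is $g\in\Pi\ga$ with $f<\hat g$.
\item[3)] $h_{p,\xi}\in\Pi\ga$.
\item[4)] If $g\in\Pi\ga$ and $p\in S$, then there are $\xi<\xi_p$ and $Z\in p$ such that $g<h_{p,\xi}$ on $Z$.
\end{enumerate}
\end{observation}

\begin{proof}
1) The maps $E_\delta$ are increasing.

2) For $s\in Y$ let $\gamma_s$ be least with $f(s)<E_{\delta_s}(\gamma_s)$. Put $g(\tau)=\sup\{\gamma_s:\pi(s)=\tau\}$. This is below $\tau$ because $\cf(\tau)\ge\hrtg(Y)$.

3) We have $u_{p,\xi}\subseteq\cl(g[\ga])$ for some $g\in\cG$. The set $\cl(g[\ga])$ is the union of the sets $g[c]\cup w_{i(g[c])}$ for $c\in[\ga]^{\le\aleph_0}$. Each of these has size $<\partial$, so its intersection with $\tau$ is bounded in $\tau$. The suprema of these intersections are bounded in $\tau$, because $\cf(\tau)\ge\hrtg([\ga]^{\le\aleph_0})$.

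4) Apply \ref{small}(1) to $g^*$.
\end{proof}

\begin{theorem}\label{scales}
Assume \ref{hyp}. From $\bar\delta$ and $\bar w$ we can define a set $S\le_{\rm qu}\cP(R)$ and a family $\langle(D_p,\bar f^p):p\in S\rangle$ such that:
\begin{enumerate}
\item[(a)] $D_p$ is a proper filter on $Y$, the sequence $\bar f^p=\langle f^p_\alpha:\alpha<\alpha_p\rangle$ is increasing and cofinal in $(\Pi\bar\delta,<_{D_p})$, and $\cf(\alpha_p)\ge\theta$;
\item[(b)] for every proper filter $D$ on $Y$ there are $Z\in D^+$ and $p\in S$ with $D_p\subseteq D+Z$, so $(\Pi\bar\delta,<_{D+Z})$ has true cofinality $\cf(\alpha_p)$;
\item[(c)] every member of $\Pi\bar\delta$ is below the maximum of finitely many functions $f^p_\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be as above. By \ref{few}(2), $S\le_{\rm qu}\cP(R)$. Let $D_p$ be generated by $\{\pi^{-1}[Z]:Z\in p\}$.

(a) Consider the coherent functions $(h_{p,\xi})^*$ for $\xi<\xi_p$. From each $=_p$-class they meet, keep the one with least $\xi$. List these in $<_p$-increasing order as $\langle k^p_\alpha:\alpha<\alpha_p\rangle$. By \ref{transfer}(4),
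\begin{enumerate}
\item[$(*)$] every $g\in\Pi\ga$ is below some $k^p_\alpha$ on a set in $p$.
\end{enumerate}
Let $f^p_\alpha=\widehat{k^p_\alpha}$. By \ref{transfer}(1),(2), this sequence is increasing and cofinal modulo $D_p$. The supremum of fewer than $\theta$ of its members lies in $\Pi\bar\delta$, so $\cf(\alpha_p)\ge\theta$.

(b) The ideal $I=\{Z'\in\gB:Y\setminus\pi^{-1}[Z']\in D\}$ is proper. Take an $I$-atom $Z_0$, and let $Z=\pi^{-1}[Z_0]$ and $p=p(Z_0,I)$.

(c) Let $g\in\Pi\ga$. The members of $\gB$ on which $g$ is below the maximum of finitely many $k^p_\alpha$ form an ideal. By $(*)$ and \ref{atom}(3), it contains $\ga$. Now use \ref{transfer}(1),(2).
\end{proof}

\subsection{The bound \texorpdfstring{$\hrtg(\cP(Y))$}{hrtg(P(Y))}}

We keep the notation introduced after \ref{bounds}.

\begin{definition}
An ultrafilter $p\in S$ is \emph{good} if for every $g\in\Pi\ga$ there are $h\in N\cap\Pi\ga$ and $Z\in p$ with $g\le h$ on $Z$. Otherwise $p$ is \emph{bad}.
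\end{definition}

\begin{claim}\label{good}
\begin{enumerate}
\item[1)] If every $p\in S$ is good, then $N\cap\Pi\ga$ is cofinal in $\Pi\ga$.
\item[2)] If $P\subseteq S$ is definable from $A$ and ordinals, and $\hrtg(P)\le\theta$, then every $p\in P$ is good.
\end{enumerate}
\end{claim}

\begin{proof}
1) Given $g\in\Pi\ga$, consider the members of $\gB$ on which $g$ is bounded by a function in $N\cap\Pi\ga$. They form an ideal meeting every $p\in S$. By \ref{atom}(3), it contains $\ga$.

2) For each ordinal $\xi$ let
\[
h_\xi(\tau)=\sup\{h_{p,\xi}(\tau):p\in P,\ \xi<\xi_p\}.
\]
As $\cf(\tau)\ge\hrtg(P)$, we have $h_\xi\in\Pi\ga$. This function is definable from $A$ and ordinals, so it belongs to $N$. Now apply \ref{transfer}(4).
\end{proof}

\begin{theorem}[The pcf theorem]\label{main}
If {\rm(A)} then {\rm(B)}, where:
\begin{enumerate}
\item[(A)] Hypothesis \ref{hyp} holds and $\hrtg(\cP(R))\le\theta$; for the latter, $\hrtg(\cP(Y))\le\theta$ suffices.
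\item[(B)] There are a set $\Lambda$ of ordinals and sequences $\langle B_\lambda:\lambda\in\Lambda\rangle$ of subsets of $Y$ and $\langle g^\lambda_\alpha:\lambda\in\Lambda,\ \alpha<\lambda\rangle$ of members of $\Pi\bar\delta$ with the following properties. Let $J^Y_\lambda$ be the ideal generated by $\{B_\sigma:\sigma\in\Lambda\cap\lambda\}$. Then:
\begin{enumerate}
\item[(a)] $B_\lambda\notin J^Y_\lambda$, and $Y$ is the union of finitely many $B_\lambda$;
\item[(b)] $\langle g^\lambda_\alpha:\alpha<\lambda\rangle$ is increasing modulo $J^Y_\lambda$, and its restriction to $B_\lambda$ is cofinal in $\prod_{s\in B_\lambda}\delta_s$ modulo $J^Y_\lambda$;
\item[(c)] $\cf(\lambda)\ge\theta$ for every $\lambda\in\Lambda$;
\item[(d)] $\Pi\bar\delta$ has a well orderable cofinal subset.
\end{enumerate}
\end{enumerate}
Moreover, under {\rm(A)} these objects can be defined from $\bar\delta$ and $\bar w$, and we can add:
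\begin{enumerate}
\item[(e)] $g^\sigma_\beta<g^\lambda_\alpha$ modulo $J^Y_\lambda$ whenever $\sigma<\lambda$ are in $\Lambda$, $\beta<\sigma$ and $\alpha<\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{few}(2), $\hrtg(S)\le\hrtg(\cP(R))\le\theta$. So \ref{good}, with $P=S$, gives
\begin{enumerate}
\item[$\boxplus$] $N\cap\Pi\ga$ is cofinal in $\Pi\ga$.
\end{enumerate}

We deduce (B) from \ref{hyp} and $\boxplus$ alone. By $\boxplus$, the statement \ref{zfc}(b), which holds in $N$, holds in $V$ as well. Put $B_\lambda=\pi^{-1}[\gb_\lambda]$ and $g^\lambda_\alpha=\widehat{f^\lambda_\alpha}$. Clauses (a) and (b) follow from \ref{transfer}(1),(2), as $\pi$ is onto $\ga$. Clause (c) holds because the supremum of fewer than $\theta$ of the $g^\lambda_\alpha$ lies in $\Pi\bar\delta$. For (d) take $\{\hat h:h\in N\cap\Pi\ga\}$.

To get (e) we modify the scales inside $N$ before transferring them. The $\gb_\lambda$ are distinct, so $|\Lambda|^N<\hrtg(\cP(\ga))\le\theta\le\min\Lambda$. Hence, in $N$, for each $\lambda\in\Lambda$ there are fewer than $\lambda$ pairs $(\sigma,\beta)$ with $\beta<\sigma\in\Lambda\cap\lambda$. By recursion on $\lambda$, using \ref{zfc}(c), let $h^\lambda$ be the first member of $N\cap\Pi\ga$ bounding all the earlier, already modified, scales modulo $J_\lambda$. Replace $f^\lambda_\alpha$ by the pointwise ordinal sum $h^\lambda+1+f^\lambda_\alpha$. This preserves \ref{zfc}(b) and gives (e).
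\end{proof}

We now put this in the form of \cite[1.7]{Sh1005}, where some cofinalities may be small.

\begin{conclusion}\label{system}
Assume \ref{hyp}{\rm(a),(b)}. Let $D$ be a proper filter on $Y$, and let $\theta$ be an uncountable cardinal satisfying $(\alpha)$, $(\beta)$ and $(\gamma)$. Then from $\bar\delta,D,\theta,\bar w$ we can define a successor ordinal $\varepsilon_*<\hrtg(\cP(Y))$ and sequences
\[
\langle(D_\varepsilon,\alpha_\varepsilon):\varepsilon\le\varepsilon_*\rangle,\qquad
\langle A_\varepsilon:\varepsilon<\varepsilon_*\rangle,\qquad
\langle g_\alpha:\alpha<\alpha_{\varepsilon_*}\rangle
\]
such that:
\begin{enumerate}
\item[(a)] the $D_\varepsilon$ form an increasing continuous sequence of filters on $Y$, with $D_0=D$, $D_{\varepsilon+1}=D_\varepsilon+A_\varepsilon$ and $D_{\varepsilon_*}=\cP(Y)$;
\item[(b)] the $\alpha_\varepsilon$ form an increasing continuous sequence of ordinals, with $\alpha_0=0$ and $\cf(\alpha_{\varepsilon+1})\ge\theta$;
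\item[(c)] $g_\alpha\in\Pi\bar\delta$, and $g_\beta<_{D_\varepsilon}g_\alpha$ whenever $\beta<\alpha<\alpha_{\varepsilon+1}$;
\item[(d)] $Y\setminus A_\varepsilon\in D_\varepsilon^+$, and $\langle g_\alpha:\alpha_\varepsilon\le\alpha<\alpha_{\varepsilon+1}\rangle$ is cofinal in $\Pi\bar\delta$ modulo $D_\varepsilon+(Y\setminus A_\varepsilon)$.
\end{enumerate}
\end{conclusion}

\begin{proof}
If $\cf(\delta_s)<\theta$, then $|e_{\delta_s}|<\theta$ by $(\beta)$ and \ref{closure}(1),(3), using a club of order type $\cf(\delta_s)$ when this is uncountable. So by $(\alpha)$ the set $Y_1=\{s:\cf(\delta_s)\ge\theta\}$ belongs to $D$. By $(\gamma)$ and \ref{bounds}(i), Theorem \ref{main} applies to $\bar\delta\restriction Y_1$. Extend the functions it gives by zero outside $Y_1$.

List increasingly, as $\langle\lambda_\varepsilon:\varepsilon<\varepsilon_*\rangle$, those $\lambda\in\Lambda$ for which $Y\setminus B_\lambda$ is not in the filter generated by $D\cup\{Y\setminus B_\sigma:\sigma\in\Lambda\cap\lambda\}$. Let $A_\varepsilon=Y\setminus B_{\lambda_\varepsilon}$, and let $D_\varepsilon$ be generated by $D\cup\{A_\zeta:\zeta<\varepsilon\}$.

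The omitted members of $\Lambda$ add nothing to these filters. So for $\varepsilon<\varepsilon_*$, the filter $D_\varepsilon$ contains $Y\setminus B_\sigma$ for all $\sigma\in\Lambda\cap\lambda_\varepsilon$, and it does not contain $A_\varepsilon$. As finitely many $B_\lambda$ cover $Y_1$, we have $D_{\varepsilon_*}=\cP(Y)$. Hence $\varepsilon_*$ is a successor. The $A_\varepsilon$ are distinct, so $\varepsilon_*<\hrtg(\cP(Y))$.

Finally let $\alpha_{\varepsilon+1}=\alpha_\varepsilon+\lambda_\varepsilon$ and $g_{\alpha_\varepsilon+\alpha}=g^{\lambda_\varepsilon}_\alpha$ for $\alpha<\lambda_\varepsilon$. Clauses (b)--(d) follow from clauses (b), (c) and (e) of \ref{main}.
\end{proof}

\subsection{The bound \texorpdfstring{$\hrtg(Y)$}{hrtg(Y)}}

Without $\hrtg(\cP(R))\le\theta$ we cannot take a supremum over all of $S$. Instead we show that, if there are bad ultrafilters, then finitely many of them have the largest rank. This contradicts \ref{good}(2).

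\begin{theorem}\label{gap}
Assume \ref{hyp}. Suppose there are $\eta<\omega_1$ and an inner model $M$ of $\ZFC$ such that ${}^\omega\mu\subseteq M$ and
\[
M\models\text{``$\nu^{\aleph_0}\le\nu^{+\eta}$ for every cardinal $\nu\in[\theta,\mu]$ of cofinality $\aleph_0$''}.
\]
Then clause {\rm(B)} of \ref{main} holds.
\end{theorem}

\begin{remark}
If $R$ is infinite then $(2^{\aleph_0})^M<\theta$. So it suffices that $M$ contains ${}^\omega\mu$ and satisfies the singular cardinal hypothesis. Nothing is assumed about $\cP(Y)$.
\end{remark}

\begin{proof}[Proof of \ref{gap}]
Let $A$ code, besides $\bar w$ and $R$, a sufficiently large rank initial segment of $M$. The preceding arguments are unaffected by this change. The model $N=\HOD_A$ contains ${}^\omega\mu$. It also satisfies the displayed statement, since for the relevant $\nu$
\[
(\nu^{\aleph_0})^N\le(\nu^{\aleph_0})^M\le(\nu^{+\eta})^M\le(\nu^{+\eta})^N.
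\]

It suffices to prove $\boxplus$ from the proof of \ref{main}. Suppose it fails. Replace $\ga$ by its shortest initial segment for which $\boxplus$ fails, and form the objects of \S1 for this segment. They are again definable from $A$, so \ref{transfer}(3),(4) and \ref{good} hold for them, with the same proofs. By minimality, $\ga$ has no last element. Let $I$ be the proper ideal of those $Z\in\gB$ which are bounded in $\ga$.

\begin{enumerate}
\item[$(*)_1$] There is a bad $p\in S$, and every bad $p$ is disjoint from $I$.
\end{enumerate}
[Why? By \ref{good}(1) and by the minimality of $\ga$, respectively.]

\begin{enumerate}
\item[$(*)_2$] If $p_n$, for $n<\omega$, are distinct and bad, then there is a bad $p$ such that $\rk_I(p_n)<\rk_I(p)$ for infinitely many $n$.
\end{enumerate}
[Why? Choose $g_n\in\Pi\ga$ witnessing that $p_n$ is bad, and let $g=\sup_ng_n\in\Pi\ga$. The members of $\gB$ which belong to only finitely many $p_n$ form a proper ideal. By \ref{atom}(3), take $p\in S$ disjoint from it. Every $Z\in p$ belongs to some $p_n$, so no member of $N\cap\Pi\ga$ bounds $g$ on $Z$. Thus $p$ is bad. Now take $Z\in p$ as in \ref{few}(1). It belongs to infinitely many $p_n$, and all of these but at most one have smaller rank than $p$.]

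\begin{enumerate}
\item[$(*)_3$] $\rk_I(\ga)\le\eta$.
\end{enumerate}
[Why? Suppose $\rk_I(\ga)\ge\eta+1$. A set of rank $>\alpha$ is outside $I_\alpha$ and is not an $I_\alpha$-atom, so it has two disjoint subsets of rank $\ge\alpha$. As $\eta$ is countable, $\DC$ gives a countable $\cZ\subseteq\gB\setminus I$ with $\ga\in\cZ$ and the following property: whenever $Z\in\cZ$, $\alpha\le\eta$ and $\rk_I(Z)>\alpha$, two such subsets of $Z$ belong to $\cZ$.

Each $Z\in\cZ$ is unbounded in $\ga$. So there is $c\subseteq\ga$ of order type $\omega$ meeting each $Z\in\cZ$ in an infinite set. Then $c\in N$, and $\nu=\sup c\in[\theta,\mu]$ is, in $N$, a cardinal of cofinality $\aleph_0$. We show by induction on $\alpha\le\eta+1$ that
\[
Z\in\cZ\ \text{ and }\ \rk_I(Z)\ge\alpha\quad\Longrightarrow\quad\lambda(c\cap Z)\ge(\nu^{+\alpha})^N.
\]
For $\alpha=0$, use that $c\cap Z$ is cofinal in $\nu$ and $\gb_\sigma\subseteq\sigma+1$. The limit case is immediate. If $\rk_I(Z)\ge\alpha+1$, take disjoint subsets $Z_0,Z_1\in\cZ$ of $Z$ of rank $\ge\alpha$. By \ref{atom}(1), for some $\ell<2$,
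\[
\lambda(c\cap Z)>\lambda(c\cap Z_\ell)\ge(\nu^{+\alpha})^N.
\]
This suffices, because $\lambda(c\cap Z)$ is a cardinal of $N$.

Taking $Z=\ga$ gives $\lambda(c)>(\nu^{+\eta})^N$. On the other hand, $\langle f^{\lambda(c)}_\alpha\restriction c:\alpha<\lambda(c)\rangle$ belongs to $N$ and has no repetitions, as $c\notin J_{\lambda(c)}$. So $\lambda(c)\le(\nu^{\aleph_0})^N\le(\nu^{+\eta})^N$, a contradiction.]

Let $\rho=\sup\{\rk_I(p):p\text{ bad}\}$. By $(*)_1$ and $(*)_3$ this is the supremum of a nonempty set of ordinals $\le\eta$, so it is countable.

If the supremum is not attained, choose bad $p_n$ whose ranks increase strictly to $\rho$. Then $(*)_2$ gives a bad $p$ of rank $\ge\rho$, a contradiction. So the set $P$ of bad ultrafilters of rank $\rho$ is nonempty. By $(*)_2$ and $\DC$ it is finite. It is also definable from $A$, and this contradicts \ref{good}(2).
\end{proof}

\begin{question}\label{question}
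Does Hypothesis \ref{hyp} alone imply clause (B) of \ref{main}?
\end{question}

A counterexample under $\Ax_4$ would have $\cf(\delta_s)<\hrtg(\cP(Y))$ for some $s$, by \ref{main}. By \ref{gap}, every inner model of $\ZFC$ containing ${}^\omega\mu$ would have, for every $\eta<\omega_1$, a singular $\nu\in[\theta,\mu]$ with $\nu^{\aleph_0}>\nu^{+\eta}$.

\section{Covering numbers}

As in \cite[2.34]{Sh1005}, we approximate a function from above in $\omega$ steps. The point is that, apart from ordinals, each step uses only as much information as a subset of $\kappa$.

\begin{theorem}\label{cover}
Assume $\Ax_4$, and let $\kappa\le\lambda$ be infinite cardinals.
\begin{enumerate}
\item[1)] ${}^\kappa\lambda$ is the union of a well orderable family of sets $\cF$, each satisfying $\cF\le_{\rm qu}\cP(\kappa)$.
\item[2)] There is a well orderable family of subsets of $\lambda$, each of cardinality $<\hrtg(\cP(\kappa))$, such that every subset of $\lambda$ of cardinality $\le\kappa$ is included in one of them. So $\operatorname{cov}(\lambda,\hrtg(\cP(\kappa)),\kappa^+,2)$ is a well defined cardinal.
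\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) follows from (1), since $\bigcup\{\Rang(f):f\in\cF\}\le_{\rm qu}\cP(\kappa)\times\kappa\le_{\rm qu}\cP(\kappa)$.

For (1), let $\chi=\kappa^{\aleph_0}$, $\mu=\lambda$ and $\partial=\aleph_1$, and let $\bar w$ list $[\lambda]^{\le\aleph_0}$. Fix a set $A$ of ordinals such that $L[A]$ contains $\bar w$, the sequence $\langle e_\delta\rangle$ of \ref{closure}(3), and a bijection between $\chi$ and ${}^\omega\kappa$. Note that ${}^\omega(\lambda+1)\subseteq L[A]$.

\medskip
\noindent\underline{Stage A}: We define one step.

Let $h:\kappa\to\lambda+1$, and let $X\subseteq\kappa$ be a set on which $h$ takes limit values. Put
\[
N=L[A,h,X],\qquad \pi(i)=\cf^N(h(i))\ \text{ for }i\in X,\qquad \ga=\pi[X].
\]
For $i\in X$, let $E_i:\pi(i)\to h(i)$ be the first increasing cofinal map in the canonical well ordering of $N$.

If $\ga\ne\emptyset$ and $\kappa<\min\ga$, we are in Context \ref{context}, using the first suitable objects of $N$. By \ref{few}(2), each $p\in S$ is named by a subset of $\ga$, and hence by its preimage $x\subseteq\kappa$ under $\pi$. When $x$ names $p$ and $\xi<\xi_p$, let $u(x,\xi)=u_{p,\xi}$. In all other cases let $u(x,\xi)=\emptyset$.

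Given finite sequences $\bar x=\langle x_\ell:\ell<m\rangle$ of subsets of $\kappa$ and $\bar\xi=\langle\xi_\ell:\ell<m\rangle$ of ordinals, let $U$ be the union of the following three sets:
\begin{align*}
U_0&=\Rang(h)\cup\{\gamma:\gamma+1\in\Rang(h)\},\\
U_1&=\bigcup\{e_{h(i)}:i\in\kappa\setminus X,\ h(i)\text{ a limit ordinal}\},\\
U_2&=\Bigl\{E_i(\gamma):i\in X,\ \gamma\in\pi(i)\cap\bigcup_{\ell<m}u(x_\ell,\xi_\ell)\Bigr\}.
\end{align*}
For $k:\kappa\to\otp(U)$, let $\Phi(h,X,\bar x,\bar\xi,k)$ be the function sending $i<\kappa$ to the $k(i)$-th member of $U$. The partial operation $\Phi$ is definable from the objects fixed before Stage A. Only ordinals $\xi_\ell$ below $\zeta=\hrtg({}^\kappa\lambda)$ are needed, since $\Pi\ga$ injects into ${}^\kappa\lambda$.

\medskip
\noindent\underline{Stage B}: We prove the following.
\begin{enumerate}
\item[$(*)$] If $f\in{}^\kappa\lambda$ and $f\le h\in{}^\kappa(\lambda+1)$, then there are $X,\bar x,\bar\xi,k$, with $k$ bounded below $\chi^+$, such that $h'=\Phi(h,X,\bar x,\bar\xi,k)$ satisfies $f\le h'\le h$, and $h'(i)<h(i)$ whenever $f(i)<h(i)$.
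\end{enumerate}
Let $W=L[A,f,h]$. This is a model of $\ZFC$ in which $\chi^{\aleph_0}=\chi$, and it computes $\cl$ correctly. So $W\models|\cl(u)|\le\chi$ whenever $u\subseteq\lambda$ belongs to $W$ and has size $\le\chi$ there. Let
\[
X=\{i<\kappa:h(i)\text{ is a limit ordinal and }\cf^W(h(i))>\chi\}.
\]
Then $X\in W$, so $N\subseteq W$. By \ref{closure}(3), each set $e_{h(i)}$ occurring in $U_1$ has size $\le\chi$ in $W$. Hence $|U_0\cup U_1|\le\chi$. If $X=\emptyset$, let $\bar x$ and $\bar\xi$ be empty.

Suppose $X\ne\emptyset$. Every $\tau\in\ga$ has cofinality $>\chi\ge\kappa$ in $W$. So there is $g_0\in W\cap\Pi\ga$ such that $f(i)<E_i(g_0(\pi(i)))$ whenever $i\in X$ and $f(i)<h(i)$. Apply \ref{exist} inside $W$, with $\theta=(\chi^+)^W$. We get $g>g_0$ which is coherent in $W$.

The model $W$ contains every $c\in\cC$ and every function from such a $c$ into $\lambda$. In \ref{coh}(b) it is enough to test functions $\le g$, since we may replace $k$ there by its minimum with $g$. So $g$ is coherent in $V$.

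By \ref{small}, applied in $V$, there are $\bar x$ and $\bar\xi$ with
\[
g[\ga]\subseteq\bigcup_{\ell<m}u(x_\ell,\xi_\ell)\subseteq\cl(g[\ga]).
\]
As $|\cl(g[\ga])|\le\chi$, we get $|U_2|\le\chi$.

In both cases $\otp(U)<\chi^+$. The set $U$ contains each $h(i)$. If $f(i)<h(i)$, it also meets $[f(i),h(i))$: through $U_0$ if $h(i)$ is a successor, through $U_1$ if $h(i)$ is a limit and $i\notin X$, and through $E_i(g(\pi(i)))\in U_2$ if $i\in X$. So $h'(i)=\min(U\setminus f(i))$ and $k(i)=\otp(U\cap h'(i))$ are as required in $(*)$.

\medskip
\noindent\underline{Stage C}: We count.

Given $f\in{}^\kappa\lambda$, let $h_0$ be constantly $\lambda$. By $(*)$ and $\DC$, choose successively
\[
h_{n+1}=\Phi(h_n,X_n,\bar x_n,\bar\xi_n,k_n)
\]
as in $(*)$. Then $f(i)=\min_nh_n(i)$ for every $i$. By countable choice $\cf(\chi^+)>\aleph_0$, so some $\alpha<\chi^+$ bounds all the $k_n$.

For $\alpha<\chi^+$ and $\Xi\in{}^\omega({}^{\omega>}\zeta)$, let $\cF_{\alpha,\Xi}$ be the set of all $f\in{}^\kappa\lambda$ obtained in this way with $\langle\bar\xi_n:n<\omega\rangle=\Xi$ and all $k_n\in{}^\kappa\alpha$. These sets cover ${}^\kappa\lambda$. By $\Ax_4$, the pairs $(\alpha,\Xi)$ can be well ordered.

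A member of $\cF_{\alpha,\Xi}$ is determined by $\langle(X_n,\bar x_n,k_n):n<\omega\rangle$. Therefore
\[
\cF_{\alpha,\Xi}\le_{\rm qu}{}^\omega\bigl(\cP(\kappa)\times{}^{\omega>}\cP(\kappa)\times{}^\kappa\alpha\bigr).
\]
Now $\alpha$ injects into ${}^\omega\kappa$, hence into $\cP(\kappa)$, and ${}^\kappa\cP(\kappa)$ has the same power as $\cP(\kappa)$. So the set on the right injects into $\cP(\kappa)$, and $\cF_{\alpha,\Xi}\le_{\rm qu}\cP(\kappa)$.
\end{proof}

\end{document}
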